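\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\newenvironment{cproof}{\par\noindent\textit{Proof.} }{\hfill$\diamondsuit$\par\medskip}
\newcommand{\NP}{\mathsf{NP}}

\title{EPG graphs: Recognition and inapproximability\\ of the bend number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $B_k$-EPG if its vertices can be drawn as paths on a grid, each with at most $k$ bends, so that adjacency means sharing a grid-edge. The least such $k$ is the bend number of the graph. Recognizing $B_k$-EPG graphs was known to be polynomial for $k=0$ and $\NP$-complete for $k=1,2$, and every other case was open.

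We first show that the problem is $\NP$-complete for every $k\geq 3$. We then show that no allowance on the number of bends helps: for every constant $t\geq 36$, it is $\NP$-hard to distinguish $B_{36}$-EPG graphs from graphs which are not $B_t$-EPG. The reduction is from coloring $3$-colorable graphs with a constant number of colors, which was recently proved $\NP$-hard. Finally, we show that it is $\NP$-hard to approximate the bend number of an $n$-vertex graph within $n^{1-\varepsilon}$, for any $\varepsilon>0$. Both inapproximability results also hold for the interval number and the track number.

\medskip
\noindent\textit{Keywords:} EPG graphs, Bend number, Interval number, Recognition, $\NP$-hardness
\end{abstract}

%===========================================================
\section{Introduction}

Golumbic, Lipshteyn and Stern \cite{GLS} proposed to represent a graph by paths on a grid, one for each vertex, in such a way that two paths share a grid-edge exactly when their vertices are adjacent. They showed that such an \textit{EPG representation} always exists, so the question is how simple the paths can be. A graph is \textit{$B_k$-EPG} if paths with at most $k$ bends suffice, and the \textit{bend number} $b(G)$ is the least $k$ for which $G$ is $B_k$-EPG.

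Two sister hierarchies arise from other notions of adjacency, and the complexity of recognition is known at each of their levels. In $B_k$-VPG graphs, adjacency means sharing a grid-point, and \textsc{Recognition} is $\NP$-complete for every $k\geq0$ \cite{CJKV,Kra}. In $B_k$-CPG graphs, the paths may touch but not cross. Here $\NP$-completeness was proved in \cite{DGMR} for $k=0$ and by Champseix, Galby, Munaro and Ries \cite{CGMR} for every $k\geq1$ (see \cite{CGMR,SXY} for planar inputs).

For EPG graphs only the first three levels were understood. The $B_0$-EPG graphs are the interval graphs and are recognizable in linear time \cite{BL}. Heldt, Knauer and Ueckerdt \cite{HKU} proved $\NP$-completeness for $k=1$ and left the larger values open. Pergel and Rz\k{a}\.{z}ewski \cite{PR} did the same for $k=2$ and asked whether the problem is $\NP$-complete for every fixed $k\geq1$; the question is raised again in \cite{CGMR}. In Section~\ref{sec:rec}, we answer it by showing that \textsc{Recognition} is $\NP$-complete for $B_k$-EPG graphs for every $k\geq3$. The proof also covers the monotonic representations studied in \cite{CG,GLS}.

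The bend number is closely related to two older parameters, the \textit{interval number} \cite{TH} and the \textit{track number} \cite{GW}. For each of them and each fixed $d\geq2$, deciding whether it is at most $d$ is $\NP$-complete \cite{GW,Jiang,WS}. Results of this kind leave room for approximate recognition. One could hope for a function $g$ and an algorithm which, in polynomial time for each fixed $k$, either finds a representation with $g(k)$ bends per path or reports that $k$ bends do not suffice. This would be enough for any algorithm that only needs a representation with boundedly many bends. In Section~\ref{sec:gap}, we rule this out unless $\mathsf P=\NP$: for every constant $t\geq13$, it is $\NP$-hard to distinguish graphs of track number at most $13$ from graphs of interval number greater than $t$. In particular, for every $t\geq36$, it is $\NP$-hard to distinguish $B_{36}$-EPG graphs from graphs which are not $B_t$-EPG.

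In Section~\ref{sec:approx}, we consider approximation ratios in terms of the number $n$ of vertices. All three parameters are at most $n$ (see \cite{HKU}), so ratio $n$ is trivial. We show that none of them can be approximated within $n^{1-\varepsilon}$ in polynomial time, unless $\mathsf P=\NP$. We are not aware of an earlier result excluding all constant ratios for any of the three.

We remark that the hardness result of Section~\ref{sec:gap} combines our reduction with a theorem on graph coloring from a recent preprint \cite{OAI}, quoted as Theorem~\ref{thm:coloring}. Only Theorem~\ref{thm:gap} and Corollary~\ref{cor:gap} depend on it. Proposition~\ref{prop:older} gives a superpolynomial gap without it.

%===========================================================
\section{Preliminaries}
\label{sec:prel}

All graphs are finite and simple. We write $[n]$ for $\{1,\dots,n\}$, and $\alpha(G)$ and $\chi(G)$ for the independence number and the chromatic number of $G$. It is \textit{$\NP$-hard to distinguish} two disjoint classes of graphs if some polynomial-time reduction from \textsc{Sat} maps satisfiable formulas to the first class and unsatisfiable formulas to the second.

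Unless stated otherwise, intervals are closed and bounded, and a single point is an interval. A \textit{$d$-interval representation} of $G$ assigns at most $d$ real intervals to each vertex, so that two distinct vertices are adjacent if and only if an interval of one meets an interval of the other. The \textit{interval number} $i(G)$ is the least $d\geq1$ for which such a representation exists.

A \textit{track} of $G$ assigns one interval to each vertex, so that any two distinct vertices whose intervals meet are adjacent. The track \textit{covers} the edges between such vertices. The \textit{track number} $\tau(G)$ is the least $d\geq1$ such that $d$ tracks cover all edges of $G$. When we describe a track, the vertices not mentioned receive distinct points away from all other intervals.

Enlarging intervals slightly and rescaling gives the following.

\begin{observation}\label{obs:norm}
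The intervals of a finite family can be modified, without changing which pairs meet, so that all their endpoints are distinct rational numbers in any prescribed open interval.
\end{observation}

A \textit{segment} of a grid path is a maximal straight subpath, so a path with $k$ bends has $k+1$ segments. A path is \textit{monotonic} if it can be traversed moving only rightwards and upwards. We describe paths with rational coordinates, since these become grid paths after scaling.

Let $c_0,\dots,c_{s+1}$ be rational numbers with $c_{j-1}<c_{j+1}$ for every $j\in[s]$. The \textit{staircase} of this sequence is the monotonic path with $s-1$ bends whose $j$-th segment is
\[
[c_{j-1},c_{j+1}]\times\{c_j\}\ \text{ if $j$ is odd,}\qquad
\{c_j\}\times[c_{j-1},c_{j+1}]\ \text{ if $j$ is even.}
\]
Thus $c_j$ is the coordinate of the line carrying the $j$-th segment. The next lemma appears in \cite{HKU} with a slightly weaker last inequality. We will reuse its construction.

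\begin{lemma}\label{lem:compare}
Every graph $G$ satisfies $i(G)\leq\tau(G)$, $i(G)\leq b(G)+1$ and $b(G)\leq3\tau(G)-3$.
\end{lemma}

\begin{proof}
For the first inequality, place the tracks side by side on one line. For the second, shorten every segment of an EPG representation by a third of a grid-edge at both ends, and place the used portions of the grid-lines side by side on one line.

For the third, take $d=\tau(G)$ tracks covering all edges, and let $[\ell_h(v),r_h(v)]$ be the interval of $v$ on track $h$. By Observation~\ref{obs:norm}, we may assume that the endpoints on track $h$ are distinct rational numbers in $(h,h+1)$. Represent $v$ by the staircase of
\begin{equation}\label{eq:stair}
\ell_1(v),\,1,\,r_1(v),\ \ \ell_2(v),\,2,\,r_2(v),\ \ \dots,\ \ \ell_d(v),\,d,\,r_d(v).
\end{equation}
It has $3d-2$ segments. Segment $3h-2$ is a copy of $[\ell_h(v),r_h(v)]$ on a line with coordinate $h$. Every other segment lies on a line carrying no segment of another path. Hence two paths share a grid-edge if and only if the corresponding intervals meet on some track.
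\end{proof}

%===========================================================
\section{Recognition}
\label{sec:rec}

Fix $k\geq3$. We prove that recognizing $B_k$-EPG graphs is $\NP$-complete. The problem belongs to $\NP$: in a representation of an $n$-vertex graph only the relative order of the coordinates of endpoints and bend-points matters, so these coordinates can be taken in $[(k+2)n]$.

We reduce from the problem of deciding whether $\tau(G)\leq2$, which Gy\'arf\'as and West \cite{GW} proved $\NP$-complete (see also \cite{Jiang}).

\subsection{The anchors}

We attach to every vertex $k+1$ new neighbors, called anchors, each of which is meant to contain one whole segment of its path. They play the role of the gadgets consuming intervals in \cite{WS} and endpoints in \cite{CGMR}. An anchor is a single vertex and cannot force anything by itself. We therefore take many copies of the input and count endpoints, as is done for complete bipartite graphs in \cite{BS,HKU}, to find one copy in which all anchors behave as intended. The copies are arranged in a square array, with horizontal anchors shared along rows and vertical anchors shared along columns. This is what allows consecutive segments of a path to be anchored in all copies at once.

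Let $G=(V,E)$ be a graph on $n$ vertices. For $v\in V$ and $j\in[k+1]$, define the \textit{tag}
\[
a(v,j)=\begin{cases} j&\text{if } j\in\{1,4\},\\ (v,j)&\text{otherwise.}\end{cases}
\]
Let $A$ be the set of tags, so $|A|=2+(k-1)n$, and let $N=2(k+1)|A|+1$. The graph $G_k$ consists of:
\begin{itemize}
\item a copy $G^{p,q}$ of $G$ for each $(p,q)\in[N]^2$, in which the copy of $v$ is denoted by $v^{p,q}$;
\item a vertex $(a,p)$, called an \textit{anchor}, for each $a\in A$ and $p\in[N]$;
\item for each vertex $v^{p,q}$ and each $j\in[k+1]$, an edge from $v^{p,q}$ to its \textit{$j$-th anchor}, which is $(a(v,j),q)$ if $j$ is odd and $(a(v,j),p)$ if $j$ is even.
\end{itemize}
The anchors form an independent set, and no edge joins two different copies. The graph $G_k$ can be built in polynomial time.

\subsection{The reduction}

\begin{lemma}\label{lem:yes}
If $\tau(G)\leq2$, then $G_k$ has an EPG representation by monotonic paths with at most $k$ bends.
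\end{lemma}

\begin{proof}
For $v\in V$, let $c_0(v),\dots,c_5(v)$ be the sequence \eqref{eq:stair} with $d=2$. If $k>3$, extend it by rational numbers $c_6(v)<\dots<c_{k+2}(v)$ in $(3,4)$, using different numbers for different vertices. Let $P_v$ be the staircase of the resulting sequence. It has $k$ bends and lies in the open square $(0,4)^2$. As in the proof of Lemma~\ref{lem:compare}, the paths $P_v$ represent $G$.

Since $c_1(v)=1$ and $c_4(v)=2$ for all $v$, and no other number is used twice, we have
\begin{equation}\label{eq:tags}
c_j(v)=c_{j'}(u)\iff a(v,j)=a(u,j')\qquad\text{for all $u,v\in V$ and $j,j'\in[k+1]$.}
\end{equation}

Represent $v^{p,q}$ by the translate of $P_v$ by the vector $(4p,4q)$. Different copies of $G$ then lie in disjoint squares. For odd $j$, represent the anchor $(a(v,j),q)$ by the straight path $[0,4N+4]\times\{c_j(v)+4q\}$. For even $j$, represent the anchor $(a(v,j),p)$ by the straight path $\{c_j(v)+4p\}\times[0,4N+4]$.

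By \eqref{eq:tags}, these paths are well defined and distinct anchors lie on distinct lines. Moreover, the $j$-th segment of the path of $v^{p,q}$ is contained in the path of its $j$-th anchor, and so shares no grid-edge with any other anchor. We have therefore represented exactly the edges of $G_k$.
\end{proof}

\begin{lemma}\label{lem:no}
If $i(G_k)\leq k+1$, then $\tau(G)\leq2$.
\end{lemma}

\begin{proof}
Fix a $(k+1)$-interval representation of $G_k$. Call a copy $G^{p,q}$ \textit{clean} if no interval of any of its vertices contains an endpoint of an interval of an anchor.

\begin{claim}
Some copy is clean.
\end{claim}

\begin{cproof}
The intervals of the anchors have at most $2(k+1)|A|N<N^2$ endpoints. No edge joins two different copies, so each of these points belongs to intervals of at most one of the $N^2$ copies.
\end{cproof}

Identify $G$ with a clean copy, and let $v\in V$. If an interval of $v$ meets an interval of an anchor, then it is contained in that interval, because it contains neither of its endpoints. The $k+1$ anchors of $v$ are distinct, and intervals of distinct anchors are disjoint. Hence $v$ has exactly $k+1$ intervals, and they can be numbered $I_1(v),\dots,I_{k+1}(v)$ so that $I_j(v)$ lies inside an interval of the $j$-th anchor of $v$.

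Let $uv\in E$. Then $I_j(v)$ meets $I_{j'}(u)$ for some $j$ and $j'$, and so the $j$-th anchor of $v$ is the $j'$-th anchor of $u$. Thus $a(v,j)=a(u,j')$, which for $u\neq v$ means that $j=j'\in\{1,4\}$. The two tracks $v\mapsto I_1(v)$ and $v\mapsto I_4(v)$ therefore cover all edges of $G$.
\end{proof}

By Lemma~\ref{lem:compare}, every $B_k$-EPG graph has interval number at most $k+1$. Lemmas~\ref{lem:yes} and~\ref{lem:no} now give the following.

\begin{theorem}\label{thm:rec}
For every fixed $k\geq3$, \textsc{Recognition} is $\NP$-complete for $B_k$-EPG graphs. Moreover, it is $\NP$-hard to distinguish graphs having an EPG representation by monotonic paths with at most $k$ bends from graphs of interval number greater than $k+1$.
\end{theorem}

%===========================================================
\section{Approximate recognition}
\label{sec:gap}

In this section, we show that graphs with a fixed small bend number are hard to distinguish from graphs whose bend number exceeds any prescribed constant.

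Our lower bounds come from an operation of the kind used for edge clique covers in \cite{KSW}. For a nonempty graph $H$, let $H^*$ be obtained from the complement of $H$ by adding $|V(H)|$ pairwise nonadjacent \textit{extra vertices}, each adjacent to all of $V(H)$.

\begin{lemma}\label{lem:star}
Every nonempty graph $H$ satisfies $\chi(H)\leq2\,i(H^*)$.
\end{lemma}

\begin{proof}
Fix a $d$-interval representation of $H^*$. The intervals of the vertices of $H$ have at most $d|V(H)|$ left endpoints, counted with multiplicity. Intervals of distinct extra vertices are disjoint, so for some extra vertex $z$ at most $d$ of these left endpoints lie in intervals of $z$.

Every vertex of $H$ has an interval $I$ meeting an interval $J$ of $z$. Then either the left endpoint of $I$ lies in $J$, or the left endpoint of $J$ lies in $I$. The first case applies to at most $d$ vertices, and we give each of them its own color. We color each remaining vertex by the interval $J$. Two vertices with the same color have a common point, so they are adjacent in $H^*$ and nonadjacent in $H$.
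\end{proof}

The converse fails for general $H$, since a coloring says nothing about the edges between two color classes. It does hold when these edges are described by intersections of boxes in bounded dimension. Our task is thus to transfer the hardness of coloring to graphs with such a description.

\subsection{The stackings}

A \textit{stacking} is a finite family of boxes $f=X_f\times Y_f\times[\beta_f,\theta_f]$ in $\mathbb R^3$, where $X_f$ and $Y_f$ are intervals and $\beta_f<\theta_f$ are integers, such that any two distinct boxes $f$ and $g$ that meet satisfy $\theta_f=\beta_g$ or $\theta_g=\beta_f$. We identify a stacking with its intersection graph, and orient an edge $fg$ as $f\to g$ when $\theta_f=\beta_g$.

Contact graphs of boxes in $\mathbb R^3$ are known to have unbounded chromatic number \cite{MM,RA}, and the next lemma is a form of this fact. To be self-contained we prove it, using the standard translation of an on-line coloring game into a geometric graph (see \cite{KW}).

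\begin{lemma}\label{lem:stacking}
For every $t\geq1$, there is a stacking $F$ with $\chi(F)>t$.
\end{lemma}

\begin{proof}
Consider the following game in a plane with horizontal coordinate $y$ and height $z$. In each round, Builder draws a closed axis-parallel rectangle of positive area. Whenever two drawn rectangles meet, the top side of one must be at the height of the bottom side of the other. Painter then gives the new rectangle a color from $[t]$, different from the colors of the earlier rectangles it meets. Builder wins if Painter cannot do so.

A \textit{window} is an open axis-parallel rectangle. A point $(y_0,z_0)$ of a window $W$ is a \textit{$j$-ledge} of $W$ if:
\begin{itemize}
\item[(a)] no rectangle drawn inside $W$ contains a point $(y,z)$ with $y\geq y_0$ and $z>z_0$;
\item[(b)] at least $j$ colors appear on the rectangles inside $W$ that meet the ray $\{(y,z_0):y\geq y_0\}$.
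\end{itemize}

\begin{claim}\label{cl:ledge}
Let $j\in[t+1]$, and let $W$ be a window disjoint from all rectangles drawn so far. Drawing only inside $W$, Builder can either win or create a $j$-ledge of $W$, in a number of rounds bounded in terms of $j$ and $t$.
\end{claim}

\begin{cproof}
We use induction on $j$. For $j=1$, Builder draws any rectangle inside $W$. Its top left corner is a $1$-ledge.

Suppose the claim holds for some $j\leq t$, and let $M=\binom tj+1$. Choose windows $W_1,\dots,W_M$ inside $W$, each lying entirely to the right of and entirely below the previous one. Unless she wins, Builder creates a $j$-ledge $(y_p,z_p)$ of each $W_p$. Let $S_p$ be a set of $j$ colors witnessing (b) for this ledge. Then $S_p=S_q$ for some $p<q$.

Choose $y'>y_q$ such that $(y',z_q)\in W_q$ and all rectangles inside $W_q$ lie to the left of $y'$. Builder draws the rectangle $R=[y_q,y']\times[z_q,z_p]$, which lies inside $W$. It can only meet rectangles inside $W_q$. By (a), those it meets have their top side at height $z_q$, so the move is legal. By (b), the color of $R$ is not in $S_q=S_p$.

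Now $(y_p,z_p)$ is a $(j+1)$-ledge of $W$. Indeed, (a) holds because the windows before $W_p$ lie to its left, the windows after $W_p$ lie below it, and $R$ has its top side at height $z_p$. Property (b) holds because the ray meets $R$ as well as rectangles of all colors in $S_p$.
\end{cproof}

There is no $(t+1)$-ledge, so by Claim~\ref{cl:ledge} Builder has a strategy winning within a bounded number of rounds. Fix such a strategy. A \textit{position} is a sequence $s$ of legal answers of Painter against it, possibly empty. There are finitely many positions. Let $R(s)$ be the rectangle drawn by Builder after position $s$.

Choose intervals $X(s)$, nested along the tree of positions, so that $X(s)$ meets $X(s')$ if and only if one of $s$ and $s'$ is a prefix of the other. Let $F$ consist of the boxes $X(s)\times R(s)$. If two of these boxes meet, then their rectangles meet and are drawn in a common play. Hence $F$ is a stacking, once the heights are replaced by integers in the same order.

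If $F$ had a proper $t$-coloring, Painter could answer each rectangle $R(s)$ with the color of $X(s)\times R(s)$. This answer is always legal, contradicting the fact that Builder wins.
\end{proof}

\subsection{The reduction}

Let $F$ be an oriented graph and let $G$ be a graph with at least one edge. The graph $H(F,G)$ has a vertex $(f,u,v)$ for each vertex $f$ of $F$ and each ordered pair $(u,v)$ of adjacent vertices of $G$. Its edges are the pairs of vertices of the form
\[
(f,u,v),\ (g,v,w)\qquad\text{with } f\to g.
\]
This is the product of $F$ with the arc graph of $G$. The next lemma combines the classical arguments for arc graphs \cite{HE} and for products \cite{ES}. Arc graphs were used in hardness reductions for coloring in \cite{KOWZ}.

\begin{lemma}\label{lem:product}
Let $H=H(F,G)$, where $\chi(F)>t$. Then $\chi(H)\leq\chi(G)$. Moreover, if $\chi(G)>2^{t|V(F)|}$, then $\chi(H)>t$.
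\end{lemma}

\begin{proof}
Giving $(f,u,v)$ the color of $u$ turns a proper coloring of $G$ into a proper coloring of $H$.

Suppose now that $\chi(G)>2^{t|V(F)|}$ and that $\varphi$ is a proper $t$-coloring of $H$. For $u\in V(G)$ and $f\in V(F)$, let $C_f(u)=\{\varphi(f,u,v):uv\in E(G)\}$. The tuple $(C_f(u))_{f\in V(F)}$ takes at most $2^{t|V(F)|}$ values, so $G$ has an edge $uv$ with $C_f(u)=C_f(v)$ for all $f$. Define $\psi(f)=\varphi(f,u,v)$.

Let $f\to g$. Since $\psi(g)\in C_g(u)=C_g(v)$, we have $\psi(g)=\varphi(g,v,w)$ for some neighbor $w$ of $v$. As $(g,v,w)$ is adjacent to $(f,u,v)$, it follows that $\psi(g)\neq\psi(f)$. Thus $\psi$ is a proper $t$-coloring of $F$, a contradiction.
\end{proof}

The key point is that, when $F$ is a stacking, Lemma~\ref{lem:star} has a converse with constants depending on neither $F$ nor $G$.

\begin{lemma}\label{lem:key}
Let $F$ be a nonempty stacking and let $H=H(F,G)$. Then $\tau(H^*)\leq4\chi(H)+1$.
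\end{lemma}

\begin{proof}
Assume that $V(G)=[n]$. We associate four intervals with each vertex $x=(f,u,v)$ of $H$:
\[
I_1(x)=X_f,\quad I_2(x)=Y_f,\quad I_3(x)=[n\beta_f+u,\ n\theta_f+v],\quad I_4(x)=[n\beta_f-u,\ n\theta_f-v].
\]
The last two are nonempty because $\theta_f\geq\beta_f+1$.

\begin{claim}\label{cl:boxes}
Let $x=(f,u,v)$ and $y=(g,u',v')$ be vertices of $H$ with $f\neq g$. Then $x$ and $y$ are adjacent in $H$ if and only if $I_h(x)$ meets $I_h(y)$ for every $h\in[4]$.
\end{claim}

\begin{cproof}
Suppose that $x$ and $y$ are adjacent, say $f\to g$ and $v=u'$. The boxes $f$ and $g$ meet, which settles $h=1,2$. For $h=3,4$, the right endpoint of $I_h(x)$ equals the left endpoint of $I_h(y)$.

Conversely, suppose that all four pairs of intervals meet. If $\theta_f<\beta_g$, then $n\theta_f+v\leq n\beta_g<n\beta_g+u'$, and so $I_3(x)$ misses $I_3(y)$. Hence $\theta_f\geq\beta_g$, and similarly $\theta_g\geq\beta_f$. The boxes $f$ and $g$ therefore meet, and we may assume by symmetry that $f\to g$, that is, $\theta_f=\beta_g$. Since $I_3(x)$ meets $I_3(y)$, we have $v\geq u'$. Since $I_4(x)$ meets $I_4(y)$, we have $-v\geq-u'$. Thus $v=u'$, and $x$ and $y$ are adjacent.
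\end{cproof}

By Observation~\ref{obs:norm}, we may assume for each $h$ that the intervals $I_h(x)=[\ell_h(x),r_h(x)]$ have distinct endpoints in $(0,1)$. Fix a proper coloring of $H$ with $\chi(H)$ colors. For each color class $S$ and each $h\in[4]$, let $T_{S,h}$ assign:
\begin{itemize}
\item the interval $[r_h(x),2]$ to each $x\in S$;
\item the point $\ell_h(y)$ to each $y\in V(H)\setminus S$;
\item distinct points of $(1,2)$ to the extra vertices.
\end{itemize}
Two intervals of $T_{S,h}$ meet in exactly three cases: both vertices are in $S$; one is in $S$ and the other is extra; or they are vertices $x\in S$ and $y\in V(H)\setminus S$ such that $I_h(x)$ lies entirely to the left of $I_h(y)$. In the first two cases the vertices are clearly adjacent in $H^*$. In the third case $x$ and $y$ are nonadjacent in $H$, either by Claim~\ref{cl:boxes} or because they have the same first coordinate. Hence $T_{S,h}$ is a track of $H^*$.

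For one further track $T_0$, choose a different point for each $f\in V(F)$ and assign it to all vertices $(f,u,v)$. These vertices are pairwise nonadjacent in $H$, so $T_0$ is indeed a track of $H^*$.

It remains to check that every edge $xy$ of $H^*$ is covered. If $x$ belongs to the color class $S$, and $y$ is extra or also belongs to $S$, then $T_{S,1}$ covers $xy$. If $x$ and $y$ are vertices of $H$ with the same first coordinate, then $T_0$ covers $xy$. Otherwise, by Claim~\ref{cl:boxes}, $I_h(x)$ and $I_h(y)$ are disjoint for some $h$, say with $I_h(x)$ on the left. Then $T_{S,h}$ covers $xy$, where $S$ is the color class of $x$.
\end{proof}

We reduce from the following problem. The hardness of coloring $3$-colorable graphs with a constant number of colors, which is all we need, was previously known under the $d$-to-$1$ conjecture \cite{GS}.

\begin{theorem}[\cite{OAI}]\label{thm:coloring}
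For every fixed $\delta$ with $0<\delta<1/3$, it is $\NP$-hard to distinguish $3$-colorable graphs from graphs $G$ with $\alpha(G)<\delta|V(G)|$.
\end{theorem}

\begin{theorem}\label{thm:gap}
For every fixed $t\geq13$, it is $\NP$-hard to distinguish graphs of track number at most $13$ from graphs of interval number greater than $t$. Consequently, for every fixed $t\geq36$, it is $\NP$-hard to distinguish $B_{36}$-EPG graphs from graphs which are not $B_t$-EPG.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:stacking}, there is a stacking $F$, depending only on $t$, with $\chi(F)>2t$. Let $c=2^{2t|V(F)|}$, and let $G$ be an instance of the problem in Theorem~\ref{thm:coloring} with $\delta=1/c$. We may assume that $G$ has an edge. We build $H=H(F,G)$ and output $H^*$, which takes polynomial time.

If $G$ is $3$-colorable, then so is $H$ by Lemma~\ref{lem:product}, and $\tau(H^*)\leq13$ by Lemma~\ref{lem:key}. If $\alpha(G)<|V(G)|/c$, then $\chi(G)>c$. Hence $\chi(H)>2t$ by Lemma~\ref{lem:product}, and $i(H^*)>t$ by Lemma~\ref{lem:star}.

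The second statement follows from the first, applied with $t+1$, and Lemma~\ref{lem:compare}.
\end{proof}

\begin{corollary}\label{cor:gap}
Unless $\mathsf P=\NP$, there is no function $g$ and no algorithm which, in polynomial time for each fixed $k$, distinguishes graphs of bend number at most $k$ from graphs of bend number greater than $g(k)$. The same holds for the interval number and for the track number.
\end{corollary}

We close this section with a weaker gap which avoids Theorem~\ref{thm:coloring}. It already excludes every polynomial $g$ in Corollary~\ref{cor:gap}. We use the result of Krokhin, Opr\v{s}al, Wrochna and \v{Z}ivn\'y \cite{KOWZ} that, for every fixed $K\geq4$, it is $\NP$-hard to distinguish graphs with $\chi(G)\leq K$ from graphs with $\chi(G)\geq\binom{K}{\lfloor K/2\rfloor}$.

\begin{proposition}\label{prop:older}
For every fixed integer $\lambda\geq12$, it is $\NP$-hard to distinguish graphs of track number at most $2(2\lambda+1)^2+1$ from graphs of interval number at least $2^{\lambda-1}$.
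\end{proposition}

\begin{proof}
Let $L=2^\lambda$ and $K=2L^2$. Let $F$ be the complete graph on the binary words of length $\lambda$, with $f\to g$ if $f$ precedes $g$ lexicographically. Given a graph $G$ on $[n]$ with at least one edge, let $H=H(F,G)$. If $\chi(G)\geq\binom K{K/2}\geq2^{L^2}$, then Lemma~\ref{lem:product} with $t=L-1$ gives $\chi(H)\geq L$, and so $i(H^*)\geq2^{\lambda-1}$ by Lemma~\ref{lem:star}.

Suppose that $\chi(G)\leq K$, and color $G$ properly by binary words of length $2\lambda+1$. Color $(f,u,v)$ by the first position where the words of $u$ and $v$ differ, together with the bit of $u$ in that position. This is a proper coloring of $H$ with at most $2(2\lambda+1)$ colors.

For each color class $S$, each $j\in[\lambda]$ and each $\sigma\in\{-1,1\}$, we define a track. It uses a separate copy of $[-2n,2n]$ for each binary word $p$ of length $j-1$. In that copy, a vertex $(f,u,v)\in S$ with $f$ starting with $p0$ receives $[\sigma v+\frac12,2n]$. A vertex $(g,u',v')$ with $g$ starting with $p1$ receives its own point in $(\sigma u',\sigma u'+\frac12)$. This point lies in that interval exactly when $\sigma u'>\sigma v$. Hence these are tracks of $H^*$, and together they cover all pairs $(f,u,v),(g,u',v')$ with $f\to g$ and $v\neq u'$.

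The pairs with equal first coordinates are covered by one track $T_0$ as before. The edges at extra vertices are covered by one track for each class $S$, in which $S$ receives a common interval and the extra vertices receive distinct points in it. Thus $\tau(H^*)\leq2(2\lambda+1)^2+1$.
\end{proof}

%===========================================================
\section{Approximating the bend number}
\label{sec:approx}

In this section, we show that the trivial approximation ratio is essentially the best possible. We use the theorem of Zuckerman \cite{Zuc} that, for every $\varepsilon>0$, it is $\NP$-hard to estimate the chromatic number of an $n$-vertex graph within a factor $n^{1-\varepsilon}$. As in the hardness proofs for poset dimension \cite{CLN} and biclique covers \cite{CHHK}, we take graph powers to make the overhead of the reduction negligible.

The \textit{lexicographic power} $G^m$ has vertex set $V(G)^m$. Two distinct tuples are adjacent if their entries in the first position where they differ are adjacent in $G$.

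\begin{lemma}\label{lem:power}
Let $G$ be a graph with $n$ vertices and at least one edge, let $q=\chi(G)$ and let $H=G^m$. Then, for each $\pi\in\{b,i,\tau\}$,
\[
\frac14\left(\frac{q}{1+\ln n}\right)^m\ \leq\ \pi(H^*)\ \leq\ 3(mn+1)\,q^m.
\]
\end{lemma}

\begin{proof}
We start with the lower bound. Let $G'$ be a nonempty induced subgraph of $G$ maximizing $\rho=|V(G')|/\alpha(G')$. If we repeatedly remove a maximum independent set from $G$, each step removes at least a $1/\rho$ fraction of the remaining vertices. Hence $q\leq\rho\ln n+1\leq\rho(1+\ln n)$.

The first entries of an independent set of $(G')^m$ form an independent set of $G'$, so induction on $m$ gives $\alpha((G')^m)\leq\alpha(G')^m$. Therefore $\chi(H)\geq\rho^m$, and $\tau(H^*)\geq i(H^*)\geq\rho^m/2$ by Lemmas~\ref{lem:compare} and~\ref{lem:star}. The ends of an edge of $H$ and two extra vertices induce a $4$-cycle in $H^*$. Thus $i(H^*)\geq2$, and so $b(H^*)\geq i(H^*)-1\geq i(H^*)/2\geq\rho^m/4$.

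For the upper bound, by Lemma~\ref{lem:compare} it suffices to show that $\tau(H^*)\leq(mn+1)q^m$. Applying a proper $q$-coloring of $G$ to each entry gives a proper coloring of $H$ with $q^m$ colors. For each color class $S$, each $j\in[m]$ and each $u\in V(G)$, we define a track. It uses pairwise disjoint intervals $Z_p$ of positive length, one for each tuple $p\in V(G)^{j-1}$. Every vertex of $S$ starting with $(p,u)$ receives $Z_p$. Every vertex of $H$ starting with $(p,v)$, where $v\neq u$ and $uv\notin E(G)$, receives its own point in $Z_p$.

Two vertices whose intervals meet are nonadjacent in $H$, so this is a track of $H^*$. Let $x$ and $y$ be distinct nonadjacent vertices of $H$, and let $j$ be the first position where they differ. Then $xy$ is covered by the track given by the class of $x$, the position $j$ and the $j$-th entry of $x$. Finally, the edges at extra vertices are covered by one more track for each color class, as in the proof of Proposition~\ref{prop:older}.
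\end{proof}

\begin{theorem}\label{thm:approx}
For every $\varepsilon$ with $0<\varepsilon<1$, it is $\NP$-hard to approximate the bend number of an $n$-vertex graph within a factor $n^{1-\varepsilon}$. The same holds for the interval number and for the track number.
\end{theorem}

\begin{proof}
Let $\pi\in\{b,i,\tau\}$ and $m=\lceil3/\varepsilon\rceil$. Given a graph $G$ with $n$ vertices, at least one edge and chromatic number $q$, we build $H^*$ for $H=G^m$ in polynomial time. It has $2n^m$ vertices. Suppose we are given a number $a$ with $\pi(H^*)\leq a\leq(2n^m)^{1-\varepsilon}\pi(H^*)$, and let $q'=(1+\ln n)(4a)^{1/m}$. By Lemma~\ref{lem:power},
\[
q\ \leq\ q'\ \leq\ (1+\ln n)\,\bigl(24(mn+1)\bigr)^{1/m}\,n^{1-\varepsilon}\,q .
\]
Since $1/m\leq\varepsilon/3$, the right-hand side is at most $n^{1-\varepsilon/2}q$ for all sufficiently large $n$. Thus $q'$ estimates $\chi(G)$ within a factor $n^{1-\varepsilon/2}$, which is $\NP$-hard by \cite{Zuc}.
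\end{proof}

%===========================================================
\section{Concluding remarks}

Together with \cite{BL,HKU,PR}, Theorem~\ref{thm:rec} determines the complexity of recognizing $B_k$-EPG graphs for every $k$: the problem is polynomial for $k=0$ and $\NP$-complete otherwise. Theorems~\ref{thm:gap} and~\ref{thm:approx} show that the bend number is also hard to approximate, both in terms of the optimum and in terms of the number of vertices. The constant $36$ in Theorem~\ref{thm:gap} is probably not optimal. We do not know the least $k$ such that, for every $t\geq k$, it is $\NP$-hard to distinguish $B_k$-EPG graphs from graphs which are not $B_t$-EPG.

%===========================================================
\end{document}
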